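\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\ch}{ch}

\title{The size of the M\"obius function of pattern order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the M\"obius function of the poset of permutations ordered by pattern containment. We show that for almost every permutation $\pi$ of length $n$, the maximum of $|\mu(\sigma,\tau)|$ over all $\sigma\le\tau\le\pi$ is $2^{n+o(n)}$. We also show that for every $\pi$ this maximum is at most $(n!)^{1/2+o(1)}$, which is the square root of the previous general bound. Both results remain true when $|\mu|$ is replaced by the total Betti number of the interval.
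\end{abstract}

\section{Introduction}

Let $\fS_n$ be the set of permutations of $\{1,\dots,n\}$, and write $|\pi|=n$ for $\pi\in\fS_n$. A \emph{copy} of $\sigma$ in $\pi$ is a subsequence of $\pi$ whose entries are in the same relative order as those of $\sigma$. \emph{Pattern order} is defined by putting $\sigma\le\pi$ when such a copy exists. We denote its M\"obius function by $\mu$.

Wilf~\cite{wilf} asked what can be said about $\mu$. Sagan and Vatter~\cite{sv} computed it for layered permutations. McNamara and Sagan~\cite{ms} obtained that result, together with Bj\"orner's theorem on subword order~\cite{bjorner}, from one formula for generalized subword order, and they showed that the intervals are wedges of spheres when the alphabet has rank at most $1$. Burstein, Jel\'inek, Jel\'inkov\'a and Steingr\'imsson~\cite{bjjs} treated separable permutations. Each of these formulas is a sum over embeddings, and in the separable case $|\mu(\sigma,\pi)|$ is at most the number of copies of $\sigma$ in $\pi$.

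Beyond such families, the first question is how large $\mu$ is. Jel\'inek, Kantor, Kyn\v{c}l and Tancer~\cite{jkkt} constructed permutations for which $|\mu(1,\pi)|$ has order $n^7$, and Marchant~\cite{marchant} reached $2^{\lfloor n/4\rfloor-1}$. The best general upper bound that we know of, noted in~\cite{jkkt}, is the number of maximal chains, which gives $n!$. As for typical permutations, McNamara and Steingr\'imsson~\cite{mst} proved that $[1,\pi]$ is almost never shellable, and Brignall, Jel\'inek, Kyn\v{c}l and Marchant~\cite{zeros} proved that $\mu(1,\pi)=0$ with probability at least $(1-1/e)^2-o(1)$.

Our main result determines the exponential order of $\mu$ on the patterns of a typical permutation. Fix a field. For $\sigma<\tau$, let $\beta(\sigma,\tau)$ be the sum of the reduced Betti numbers of the order complex of the open interval $(\sigma,\tau)$. This sum is $1$ if the open interval is empty, and we also put $\beta(\sigma,\sigma)=1$. Since $\mu(\sigma,\tau)$ is the reduced Euler characteristic, we have $|\mu|\le\beta$. If the interval is a wedge of spheres, then $\beta$ counts the spheres.

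\begin{thm}\label{main}
For every $0<\ep<1$, the proportion of $\pi\in\fS_n$ satisfying
\[
(2-\ep)^n\le\max_{\sigma\le\tau\le\pi}|\mu(\sigma,\tau)|
\le\max_{\sigma\le\tau\le\pi}\beta(\sigma,\tau)\le(2+\ep)^n
\]
tends to $1$ as $n\to\infty$.
\end{thm}

In particular, $|\mu(1,\pi)|\le2^{n+o(n)}$ for almost every $\pi$. Our second theorem applies to every interval of pattern order. Logarithms are to base $2$ throughout.

\begin{thm}\label{all}
There is a constant $C$ such that, for $n\ge3$ and $\sigma\le\pi\in\fS_n$,
\[
|\mu(\sigma,\pi)|\le\beta(\sigma,\pi)\le n^{n/2}(\log n)^{Cn}.
\]
\end{thm}

\begin{exa}\label{layered}
Let $\lambda_m=2143\cdots(2m)(2m-1)$. The formula of~\cite{ms} gives $\mu(\lambda_k,\lambda_m)=\binom{m-1}{k-1}$, which can be exponentially large. This does not explain the lower bound in Theorem~\ref{main}. There are only $2^{k-1}$ layered permutations of length $k$, so a first moment estimate shows that the layered patterns of a typical $\pi$ have length $O(\sqrt n)$. The large values in Theorem~\ref{main} occur instead when $\tau$ uses nearly all of $\pi$.
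\end{exa}

The starting point is an identity from~\cite{jkkt}, related to a formula of Smith~\cite{smith}, in which a pattern contributes only if its copies use every point of $\pi$. In Section~\ref{setup} we iterate a homological version of it and bound $\beta$ by the number of certain chains of subsets. Section~\ref{proof} proves Theorem~\ref{main}. We show that a random permutation has few such chains, and then construct a pattern whose presence tests a majority condition. Section~\ref{worst} proves Theorem~\ref{all} by encoding the chains with the help of periodicity in descent words. Applications follow in Section~\ref{app}, and the last section says what remains open.

\section{Pattern order and spanning chains}\label{setup}

We regard a permutation as a finite set of points in the plane, no two sharing a coordinate. Such a set $S$ has an $x$-order and a $y$-order. An \emph{isomorphism} is a bijection preserving both, and we use the same letter for a set and for its pattern. An \emph{$x$-strip} of $S$ is a set of points consecutive in the $x$-order. Its \emph{descent word} records, for each two successive points, whether $y$ goes up or down. The same definitions apply with $x$ and $y$ exchanged. A strip is \emph{monotone} if its descent word is constant.

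A \emph{block} is a set that is both an $x$-strip and a $y$-strip, and a \emph{run} is a maximal monotone block. No point lies in both an increasing and a decreasing block of size two, so the runs partition $S$. We will twice use the following elementary fact: a finite family of strips in one order has a subfamily with the same union in which no point occurs more than twice.

\subsection{Bounding the Betti numbers}

A proper subset $T$ of $S$ \emph{spans} $S$ if every point of $S$ lies in a copy of $T$. It spans $S$ \emph{normally} if every run of $S$ lies in a copy of $T$ and, in addition, $S\sm T$ meets every run in an initial segment with respect to $x$. The latter convention is borrowed from normal embeddings~\cite{bjorner,smith}. A \emph{spanning chain} is a sequence
\[
S_0\supsetneq S_1\supsetneq\dots\supsetneq S_r,\qquad r\ge0,
\]
in which each $S_t$ spans $S_{t-1}$. The passage from $S_{t-1}$ to $S_t$ is \emph{step $t$}. The chain is \emph{normal} if each $S_t$ spans $S_{t-1}$ normally. Let $\ch(S)$ be the number of normal chains with $S_0=S$.

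\begin{prop}\label{betti}
For all $\sigma\le\tau$ we have $\beta(\sigma,\tau)\le2^{|\tau|}\ch(\tau)$.
\end{prop}

\begin{proof}
We use the mapping cylinder proof of Quillen's fiber lemma, as in~\cite{barmak}. Write $\beta$ also for the total reduced Betti number of any complex or poset, and assume $\sigma<\tau$. Let $R$ consist of the leftmost points of the runs of $\tau$. For $\lambda<\tau$, consider the simplicial complex
\[
\Gamma_\lambda=\{C\subseteq R:\lambda\le\tau\sm C\}.
\]
Let $Q$ be the set of nonempty $C\in\Gamma_\sigma$ with $|C|<|\tau|-|\sigma|$, ordered by reverse inclusion. Its order complex subdivides a simplicial complex on $R$, so $\beta(Q)\le2^{|\tau|}$.

Order the disjoint union of $(\sigma,\tau)$ and $Q$ by adding the relations $\lambda<C$ for $\lambda\le\tau\sm C$. The map that fixes $(\sigma,\tau)$ and sends $C$ to the pattern $\tau\sm C$ is order preserving and lies below the identity. Hence the union is homotopy equivalent to $(\sigma,\tau)$. Remove the elements of $(\sigma,\tau)$ from it one at a time, longest first. When $\lambda$ is removed, its link is the join of $(\sigma,\lambda)$ with a subdivision of $\Gamma_\lambda$. The long exact sequence and the K\"unneth formula give
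\begin{equation}\label{rec}
\beta(\sigma,\tau)\le2^{|\tau|}+\sum_{\sigma<\lambda<\tau}\beta(\sigma,\lambda)\,\beta(\Gamma_\lambda).
\end{equation}

Every face $C$ of $\Gamma_\lambda$ is disjoint from some copy $T$ of $\lambda$. After sliding points within runs, we may assume that $T$ omits an initial segment of each run, and $T$ is still disjoint from $C$. If some run lies in no copy of $\lambda$, then $T$ always omits the leftmost point of that run. In this case $\Gamma_\lambda$ is a cone and $\beta(\Gamma_\lambda)=0$. Otherwise $T$ spans $\tau$ normally, and it is disjoint from at most $2^{|\tau|-|T|}$ faces. By induction, the right side of~\eqref{rec} is at most $2^{|\tau|}(1+\sum_T\ch(T))$, where $T$ ranges over the subsets spanning $\tau$ normally. This equals $2^{|\tau|}\ch(\tau)$.
\end{proof}

\subsection{Comparing two copies}

Let $f:T\to T'$ be an isomorphism between subsets of $S$. Put $A=S\sm T$, $B=S\sm T'$ and $d=|A|=|B|$. List $S$ as $p_1,p_2,\dots$ in one of its two orders. Let $a_i$ and $b_i$ count the points of $A$ and $B$ among $p_1,\dots,p_i$, and put $h(i)=b_i-a_i$. A \emph{stretch} of $f$ is a strip $p_s,\dots,p_e$ with $s<e$ such that $h(s-1)=h(e)=0$ and $h(i)\ne0$ for $s\le i<e$. A stretch is \emph{bent} if it is not monotone.

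\begin{lem}[Stretch Lemma]\label{stretch}
In either order, a point of $T$ is moved by $f$ if and only if it lies in a stretch. Every stretch $I$ has the following properties.
\begin{enumerate}
\item[(a)] Both ends of $I$ lie in $A\cup B$, and $|A\cap I|=|B\cap I|$. The map $f$ sends $T\cap I$ onto $T'\cap I$ and displaces each point by at most $d$ places.
\item[(b)] The descent word of any strip in $I\sm(A\cup B)$ has a period at most $d$.
\item[(c)] Suppose that $I$ is bent. Then $I$ has an end $a\in A$ with this property: reading from $a$ into $I$, either the last point of the longest monotone strip starting at $a$, or the point after it, belongs to $A$.
\end{enumerate}
\end{lem}

\begin{exa}
In $S=415263$, let $T=4152$ and $T'=5263$. There are two $y$-stretches, $\{1,2,3\}$ and $\{4,5,6\}$, and both are monotone. In the $x$-order, all of $S$ is one bent stretch. Starting from $a=3$, part~(c) finds the other point $6$ of $A$.
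\end{exa}

\begin{proof}[Proof of Lemma~\ref{stretch}]
For $p_i\in T$ we have $f(p_i)=p_j$, where $j$ is least with $j-b_j=i-a_i$. So $|j-i|\le d$, and $j>i$ exactly when $h(i)>0$, while $j<i$ exactly when $h(i-1)<0$. As $h(i-1)\le h(i)$, the point is fixed exactly when both values vanish. This gives the first assertion and~(a). On a strip missing $A\cup B$ the function $h$ has a constant value $u$, and $f(p_i)=p_{i+u}$ whenever both points are in the strip. This gives~(b).

For~(c), note that $h$ has constant sign inside a stretch. By symmetry we may take it positive, so that $p_e\in A$ and $f$ moves every point of $T\cap I$ toward $p_e$. Let $p_j,\dots,p_e$ be the longest monotone strip ending at $p_e$. Then $s<j<e$. If $p_{j-1}$ and $p_j$ were both in $T$, their images would lie in this strip. Since $f$ is an isomorphism, $p_{j-1},\dots,p_e$ would then be monotone, a contradiction.
\end{proof}

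\section{Proof of the main result}\label{proof}

We first isolate three properties of random permutations. They will force spanning chains to have a very restricted form, a fact that is needed for both bounds in Theorem~\ref{main}. Throughout this section $n$ is large, and we make no effort to optimize exponents.

\subsection{Typical permutations}

Call $\pi\in\fS_n$ \emph{typical} if it has the following properties.
\begin{enumerate}
\item[(T1)] If $I$ is a strip of $\pi$ with $|I|\ge n^{0.4}$, then no isomorphism between subsets of $I$ moves more than $|I|^{0.7}$ points.
\item[(T2)] At most $n^{0.85}$ points have another point within $n^{0.4}$ places of them in both orders.
\item[(T3)] If $X$ is a union of at most $2n^{0.95}$ $x$-strips and $Y$ is a union of at most $2n^{0.95}$ $y$-strips, then $|X\cap Y|\le|X||Y|/n+n^{0.98}$.
\end{enumerate}

\begin{lem}\label{typical}
A uniformly random $\pi\in\fS_n$ is typical with probability $1-o(1)$.
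\end{lem}

\begin{proof}
Property (T1) comes from the usual first moment bound for twins in permutations; see~\cite{twins}. Let $m=|I|$ and $k=\lceil m^{0.7}/2\rceil$. The arcs $p\to f(p)\ne p$ of an isomorphism form disjoint paths. A violation therefore gives two disjoint isomorphic $k$-subsets of $I$. This has probability at most $\binom mk^2/k!\le(e^3m^2/k^3)^k=o(n^{-2})$, and there are $O(n^2)$ strips.

The expected number of points counted in (T2) is $O(n^{0.8})$. For (T3), fix the positions defining $X$ and the values defining $Y$. Then $|X\cap Y|$ is hypergeometric, so by Hoeffding's inequality~\cite{hoeffding} it exceeds its mean by $v$ with probability at most $\exp(-2v^2/n)$. For $v=n^{0.98}$ this is $\exp(-2n^{0.96})$, while there are only $\exp(O(n^{0.95}\log n))$ choices to consider.
\end{proof}

\subsection{Spanning chains must delete whole strips}

\begin{lem}[Strip Lemma]\label{strip}
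Let $\pi$ be typical and let $S_0\supsetneq\dots\supsetneq S_r$ be a spanning chain of subsets of $\pi$. There are sets $X_0\subseteq\dots\subseteq X_r$ and $Y_0\subseteq\dots\subseteq Y_r$, each a union of at most $n^{0.95}$ $x$-strips, respectively $y$-strips, of $\pi$, with the following property. For each $t$, all but at most $3n^{0.95}$ points $p\in S_0$ satisfy
\[
p\in S_t\ \Longrightarrow\ p\notin X_t\cup Y_t
\qquad\text{and}\qquad
p\notin S_t\ \Longrightarrow\ p\in X_t\cap Y_t.
\]
\end{lem}

\begin{proof}
A \emph{move at step $i$} is an isomorphism from $S_i$ onto a subset of $S_{i-1}$. Let $M_t$ consist of the points of $S_t$ that are displaced by some move at some step $i\le t$, and put $F_t=S_t\sm M_t$. The sets $F_t$ decrease with $t$.

We first bound $|M_t|$. Let $q\in M_t$ be displaced by a move $f$ at step $i\le t$. By Lemma~\ref{stretch}, the points $q$ and $f(q)$ share an $x$-stretch and a $y$-stretch in $S_{i-1}$. Take the smallest strips of $\pi$ containing these two stretches. If both have fewer than $n^{0.4}$ points, then $q$ is counted in (T2). Otherwise one of them, say $I$, has at least $n^{0.4}$ points. The map $f$ sends every point of $S_i\cap I$ to a different point of $I$, so (T1) gives
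\[
|S_t\cap I|\le|I|^{0.7}\le n^{-0.12}|I|.
\]
In each order, pass to a subfamily of these strips $I$ with the same union in which no point occurs more than twice. We obtain $|M_t|\le n^{0.85}+4n^{0.88}\le n^{0.9}$.

Call a maximal strip of $\pi$ missing $F_t$ a \emph{gap}. Let $X_t$ be the union of the $x$-gaps with at least $n^{0.05}$ points, and define $Y_t$ likewise. These sets increase with $t$, and $S_t\cap(X_t\cup Y_t)\subseteq M_t$.

Now let $a\in S_{i-1}\sm S_i$ with $i\le t$. Since $S_i$ spans $S_{i-1}$, we have $a=f(p)$ for some move $f$ at step $i$ and some $p\in S_i$. As $f$ fixes $F_t$ pointwise, $a$ and $p$ lie in the same $x$-gap and the same $y$-gap. Either $p\in M_t$, or $p$ is deleted at one of the steps $i+1,\dots,t$ and we repeat the argument with $p$. Thus $a$ shares both of its gaps with a point of $M_t$. If $a\notin X_t\cap Y_t$, it lies in one of at most $2|M_t|$ gaps having fewer than $n^{0.05}$ points. There are at most $2n^{0.95}$ such points $a$.
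\end{proof}

\begin{prop}\label{few}
If $\pi$ is typical and $S_0\subseteq\pi$, then the number of spanning chains starting at $S_0$ is $\exp(O(n^{0.995}\log n))$.
\end{prop}

\begin{proof}
By Lemma~\ref{strip}, each $S_t$ differs from $S_0\sm X_t$ in at most $3n^{0.95}$ points. So only $\exp(O(n^{0.95}\log n))$ sets can occur in these chains.

Given a chain, mark the indices $0$ and $r$, as well as both ends of each step at which $\lfloor|S_t|/n^{0.99}\rfloor$ changes. There are $O(n^{0.01})$ marks, and hence $\exp(O(n^{0.96}\log n))$ possibilities for the marked indices and their sets. Call a pair of successive marks $s<t$ \emph{light} if $|S_s\sm S_t|<n^{0.99}$. Every other pair of successive marks has $t=s+1$.

For a light pair, put $X=X_t\sm X_s$ and $Y=Y_t\sm Y_s$. Lemma~\ref{strip} and (T3) give
\[
|S_s\sm S_t|\le|X\cap Y|+6n^{0.95}\le|X||Y|/n+2n^{0.98}.
\]
The sets $X$ belonging to different pairs are disjoint, as are the sets $Y$. At most $n^{0.005}$ light pairs have $|X|>n^{0.995}$, and together they delete at most $n^{0.995}$ points. The other light pairs delete at most $n^{-0.005}\sum|Y|+O(n^{0.99})=O(n^{0.995})$ points. The chain is determined once we give, for each of these points, the step at which it is deleted.
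\end{proof}

\begin{cor}\label{extreme}
Fix $0<\ep<1/2$. If $\pi$ is typical, $S\subseteq\pi$ has at least $(1-\ep)n$ points, and $T$ spans $S$, then $|T|\le\ep n$ or $|S\sm T|\le\ep n$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{strip} to $S\supsetneq T$. Write $|X_1|=\xi n$ and $|Y_1|=\zeta n$, and put $u=\xi\zeta$ and $v=(1-\xi)(1-\zeta)$. By (T3), we have $|S\sm T|\le un+o(n)$ and $|T|\le vn+o(n)$. Hence
\[
\ep+o(1)\ge1-u-v=\xi(1-\zeta)+\zeta(1-\xi)\ge2\sqrt{uv}\ge2\min(u,v).\qedhere
\]
\end{proof}

\subsection{A pattern that detects majorities}

We now turn to the construction behind the lower bound. As usual, $\alpha\oplus\gamma$ denotes $\alpha$ with $\gamma$ placed to its northeast.

\begin{prop}\label{majority}
Fix $0<\ep<1/2$, and then fix a sufficiently large integer $s$. With probability at least $1-\ep-o(1)$, a random $\pi\in\fS_n$ has disjoint subsets $G$ and $V$ with the following properties.
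\begin{enumerate}
\item[(a)] The set $V$ has at least $(1-\ep)n$ points and is partitioned into \emph{cells} of size $2s$.
\item[(b)] There is a pattern $\omega$ with $|\omega|\le\ep n$ such that, for every $T\subseteq V$, we have $\omega\le G\cup T$ if and only if some cell contains at least $s$ points of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Generate $\pi$ by $n$ independent uniform points in the unit square. Put $\eta=\ep/14$, $w=\sqrt{2(1+\eta)s/n}$ and $k=s!$, and let $\rho_1,\dots,\rho_k$ be the elements of $\fS_s$. The pattern $\omega$ will contain all the $\rho_i$, while $G$ will have room for only $k-1$ of them at a time.

\emph{The grid.} The \emph{margins} of a real interval $J$ are the two intervals of length $\eta|J|$ adjoining it. We choose intervals so that they and their margins are all disjoint. Pack as many \emph{inner} intervals of length $w$ as possible, with their margins, into $[3\eta,1-\eta]$. Place $k-1$ \emph{lower} intervals in $[2\eta,3\eta]$ and $k-1$ \emph{upper} intervals in $[1-\eta,1]$, again with their margins. These do not depend on $n$, and in each of the two ranges they leave $k$ \emph{spaces} of positive length: before, between and after them.

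\emph{The set $G$.} It has four kinds of points.
\begin{itemize}
\item The \emph{anchor} $K$ consists of all points of $\pi$ in $[\eta,2\eta]^2$.
\item For each chosen interval $J$, consider its scaled image $\eta J\subseteq[0,\eta]$ and the boxes
\begin{gather*}
(\text{left margin of }J)\times(\text{upper half of }\eta J),\\
(\text{right margin of }J)\times(\text{lower half of }\eta J),
\end{gather*}
together with their reflections in the line $y=x$. Call $J$ \emph{good} if all four boxes are occupied. In that case take one point from each. The first two are the \emph{column markers} of $J$, and the other two are its \emph{row markers}.
\item For each lower or upper interval $J$, take a copy of $\rho_1\oplus\dots\oplus\rho_k$ in $J\times J$. We call it a lower or upper \emph{store}.
\item For $1\le i\le k$, take a \emph{pointer} $z_i$ whose $x$-coordinate is in the $i$th space of $[2\eta,3\eta]$ and whose $y$-coordinate is in the $i$th space of $[1-\eta,1]$.
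\end{itemize}
The pointer $z_i$ lies northwest of exactly $k-i$ lower stores and $i-1$ upper stores. The column markers have the pattern $21\oplus\dots\oplus21$, so two of them form a decreasing pair only if they belong to the same interval. The same is true of the row markers.

A box of fixed size contains any fixed pattern with probability $1-o(1)$. So with this probability the stores and pointers exist, and all lower and upper intervals are good. Given $|K|=m$, the expected number of blocks of $K$ of size $m-i$ is $(i+1)^2/\binom mi$. The sum of these numbers over $1\le i<m/2$ is $O(1/m)$. We may therefore also assume that $\pi$ is typical, that $|K|=(\eta^2+o(1))n$, and that no proper block of $K$ contains more than half of $K$.

\emph{The set $V$.} For each ordered pair $J,J'$ of good inner intervals such that $J\times J'$ contains at least $2s$ points, take $2s$ of those points as a cell. The number of points in $J\times J'$ is asymptotically Poisson with mean $2(1+\eta)s$. For a marker box of an inner interval the mean is $\eta^2(1+\eta)s$. So the limiting probability that a given pair of inner intervals supplies no cell tends to $0$ as $s\to\infty$. For large $s$, Markov's inequality shows that with probability at least $1-\ep-o(1)$, at most a fraction $\eta$ of the pairs supply no cell. In that case
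\[
|V|\ge(1-\eta)\,2s\left\lfloor\frac{1-4\eta}{(1+2\eta)w}\right\rfloor^2\ge(1-14\eta)n,
\]
which proves~(a).

\emph{The pattern $\omega$.} Start with a copy of $K$. To its northeast put $\rho_1\oplus\dots\oplus\rho_k$. To its southeast put $21\oplus\dots\oplus21$ with $k$ summands, so that in the $x$-order the two points of the $i$th summand come immediately before and after $\rho_i$. To its northwest put another such sum, enclosing the $\rho_i$ in the same way in the $y$-order. Finally, add a point $z$ that comes immediately after the copy of $K$ in the $x$-order and last in the $y$-order. Then $|\omega|=|K|+O(1)\le\ep n$.

Suppose that a cell contains $s$ points of $T$, with pattern $\rho_j$. The pointer $z_{k-j+1}$ lies northwest of this cell, of $j-1$ lower stores and of $k-j$ upper stores. Take $\rho_1,\dots,\rho_{j-1}$ from those lower stores and $\rho_{j+1},\dots,\rho_k$ from those upper stores, one from each. Together with the $s$ points, the pointer, the enclosing markers and $K$, they form a copy of $\omega$.

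Conversely, consider any embedding of $\omega$ in $G\cup T$. It restricts to an isomorphism from $K$ onto a subset of $\pi$, which moves at most $n^{0.7}$ points by (T1). Since $K$ is a block of $G\cup T$, the points of $K$ sent into $K$ form a block of $K$. This block contains more than half of $K$, so it is all of $K$. Hence the embedding preserves the quadrants around $K$, and the decreasing pairs of the two sums go to pairs of markers. No point of $G\cup V$ northeast of $K$ has a coordinate in a margin. Consequently $\rho_1,\dots,\rho_k$ go into $k$ different boxes of the form $J\times J'$.

If no cell contains $s$ points of $T$, then they go into $k$ different stores, among which are a lower and an upper one. The image of $z$ is then a pointer lying northwest of $k$ stores. No such pointer exists, and~(b) follows.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
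For typical $\pi$ and all $\sigma\le\tau\le\pi$, Propositions~\ref{betti} and~\ref{few} give
\begin{equation}\label{upper}
\beta(\sigma,\tau)\le2^{|\tau|}\exp(O(n^{0.995}\log n)).
\end{equation}
With Lemma~\ref{typical}, this proves the upper bound.

For the lower bound, let $\pi$ be typical and let $M\ge1$ be the maximum of $|\mu(\sigma,\tau)|$ over $\sigma\le\tau\le\pi$. Writing $[\,\cdot\,]$ for the indicator of a statement, define
\[
\chi(\lambda,S)=\sum_{T\subseteq S}(-1)^{|S\sm T|}[\lambda\le T].
\]
If a point of $S$ lies in no copy of $\lambda$, then adding or removing it cancels this sum. Let $E(\sigma,S)$ be the number of copies of $\sigma$ in $S$. The defining relation of $\mu$ gives
\begin{equation}\label{identity}
\sum_{\sigma\le\lambda\le S}\mu(\sigma,\lambda)\chi(\lambda,S)=(-1)^{|S|-|\sigma|}E(\sigma,S).
\end{equation}
Both observations are from~\cite{jkkt}.

Fix $0<\ep<1/2$ and put $b=\sum_{i\le\ep n}\binom ni\le2^{H(\ep)n}$, where $H$ is the binary entropy function. Call a pattern \emph{short} if its length is at most $\ep n$. Let $S\subseteq\pi$ have at least $(1-\ep)n$ points. By Corollary~\ref{extreme}, a pattern $\lambda$ with $\chi(\lambda,S)\ne0$ is short or has length at least $|S|-\ep n$. There are at most $b$ patterns of the second kind, and each has $|\chi(\lambda,S)|\le b$. So for short $\sigma$, equation~\eqref{identity} yields
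\[
\Bigl|\sum_{\lambda\text{ short}}\mu(\sigma,\lambda)\chi(\lambda,S)\Bigr|\le b+b^2M.
\]
Given a short pattern $\omega$, add up the sums on the left over the at most $b$ short patterns $\sigma$ with $\omega\le\sigma\le S$. Since $\sum_{\omega\le\sigma\le\lambda}\mu(\sigma,\lambda)=[\lambda=\omega]$, we obtain
\begin{equation}\label{chi}
|\chi(\omega,S)|\le2b^3M.
\end{equation}

Now take $G$, $V$ and $\omega$ from Proposition~\ref{majority}, with $s$ so large that $\binom{2s-1}{s-1}\ge2^{2s(1-\ep)}$. Inclusion--exclusion over the subsets of $G$, followed by part~(b) of that proposition, gives
\begin{align*}
\sum_{G'\subseteq G}\chi(\omega,G'\cup V)
&=\sum_{T\subseteq V}(-1)^{|V\sm T|}[\omega\le G\cup T]\\
&=-\Biggl(\sum_{i<s}(-1)^i\binom{2s}i\Biggr)^{|V|/2s}
=\pm\binom{2s-1}{s-1}^{|V|/2s}.
\end{align*}
The left side has at most $2^{\ep n}$ terms, and~\eqref{chi} applies to each. So with probability at least $1-\ep-o(1)$,
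\[
\log M\ge\bigl((1-\ep)^2-\ep-3H(\ep)\bigr)n-1.
\]
Since $\ep$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Proof of the bound for all permutations}\label{worst}

By Proposition~\ref{betti}, Theorem~\ref{all} is a consequence of the next result.

\begin{prop}\label{count}
Every $\pi\in\fS_n$ with $n\ge3$ satisfies $\ch(\pi)\le n^{n/2}(\log n)^{O(n)}$.
\end{prop}

We will encode a normal chain using about $\frac12\log n$ bits per deleted point. There are two sources of savings. First, Lemma~\ref{stretch}(c) lets us name two points for the price of one. Second, a point that is expensive to name usually lies in a long periodic strip. Its deletion leaves a defect, and the next deletion at that defect is cheap.

We may assume that $n$ is large. Fix a normal chain $\pi=S_0\supsetneq\dots\supsetneq S_r$, and put
\[
L=\lceil\log n\rceil,\qquad P=L^3,\qquad W=2P+1,\qquad D=\lceil\sqrt n\,\rceil L^4.
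\]
When discussing step $t$, we write $S=S_{t-1}$, $T=S_t$, $A=S\sm T$ and $d=|A|$. Distances are counted in places of $S$ unless we say otherwise. The step is \emph{small} if $d<\sqrt n$.

\subsection{Periodic zones}

The theorem of Fine and Wilf~\cite{fw} implies that a word of length at least $u+u'$ with periods $u$ and $u'$ has period $\gcd(u,u')$.

\begin{lem}[Defect Lemma]\label{defect}
Suppose that the descent word of a strip has least period $u$. Let $E$ and $E'$ be disjoint substrips, each with more than $u+u'$ points. Delete $j$ points lying between them, where $0<j<u$. Then the descent word of the remaining points from $E$ through $E'$ does not have period $u'$.
\end{lem}

\begin{proof}
Read the old word starting from $E$. It is a prefix of $vvv\cdots$, where $v$ has length $u$ and is not a proper power. Hence equal factors of length at least $u$ start at positions congruent modulo $u$. Suppose that the new word has period $u'$. The Fine--Wilf theorem, applied to $E$, shows that $u$ divides $u'$. So the new word is also a prefix of $vvv\cdots$. The word of $E'$ then occurs there at two positions differing by $j$, a contradiction.
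\end{proof}

In each order, cut $S$ into \emph{tiles} of $D$ consecutive points, the last possibly shorter. A tile is \emph{periodic} if it has a full tile on each side and the descent word of the three tiles has a period at most $\sqrt n$. A \emph{zone} is either a single nonperiodic tile or a maximal sequence of consecutive periodic tiles. By the Fine--Wilf theorem, the triples around two adjacent periodic tiles have the same least period. Thus a periodic zone, together with its two flanking tiles, has least period at most $\sqrt n$. We call this number the \emph{period} of the zone. Note that the zones depend only on $S$.

A zone is \emph{active} if it meets a bent stretch, in the same order, of some isomorphism from $T$ onto a subset of $S$.

\begin{lem}\label{active}
At a small step, the following hold.
\begin{enumerate}
\item[(a)] There are $O(d)$ active zones.
\item[(b)] Suppose that $c$ is the only point of $A$ in its run, and that this run has at most $\sqrt n$ points. Then, in at least one order, $c$ lies in an active zone that is not of period $1$.
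\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $I$ be a stretch and $j=|A\cap I|$. By Lemma~\ref{stretch}(a,b), a tile meeting $I$ is periodic unless it or a neighbor contains one of the at most $2j$ points of $(A\cup B)\cap I$. So $I$ meets at most $6j$ nonperiodic tiles and at most $13j$ zones. In each order, sum this bound over a subfamily of the bent stretches with the same union in which no point occurs more than twice.

(b) Let $R$ be the run of $c$. By normality, there is an isomorphism $f:T\to T'$ with $R\subseteq T'$. Since $|R\cap T|<|R|$, some $p\notin R$ has $q=f(p)\in R$. In each order, $p$ and $q$ share a stretch. This stretch contains $c$, for otherwise it would have an end in $R\sm\{c\}$, a set that misses $A\cup B$.

If the strips from $p$ to $q$ were monotone in both orders, they would coincide and form a monotone block. This would put $p$ in $R$. So in one order the stretch is bent, and the descent word is nonconstant within $|R|+d\le D$ places of $c$.
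\end{proof}

\subsection{Large periods are rarely involved}

A tile is \emph{crowded} if it contains at least $L$ points of $A$. A point deleted at a small step is \emph{exceptional} if, in one of the orders, it lies in an uncrowded tile of a zone with period greater than $P$.

\begin{lem}\label{rare}
The whole chain has at most $4n/L$ exceptional points.
\end{lem}

\begin{proof}
Fix one of the two orders and a power of two $U\le\sqrt n$. There are at most $2L$ such choices. Consider the points $a$ that are exceptional in this order with period in $[U,2U)$. Let $J(a)$ consist of the points within $6UP$ places of $a$ just before its deletion. List all points of $\pi$ by time of deletion, breaking ties arbitrarily and putting $S_r$ last. Let $J^*(a)$ consist of the first $P$ points of $J(a)$ in this list.

Suppose that $z\in J^*(a)\cap J^*(a')$, where $a'$ is deleted at a later step $t'$ than $a$. Since $z$ is still present in $S_{t'-1}$, the set $J(a)$ has by then lost fewer than $P$ points, one of which is $a$. So on each side of $a$ it has a substrip of at least $5U$ points, none of them deleted. The survivors of $J(a)$ lie within $18UP\le D$ places of $a'$, so their descent word has a period less than $2U$. This contradicts Lemma~\ref{defect}, because the zone of $a$ had period greater than $P$.

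Hence all the points $a$ with $z\in J^*(a)$ are deleted at the same step. They lie in at most two uncrowded tiles, so there are at most $2L$ of them. Double counting gives at most $2Ln/P$ points $a$ for each choice, and at most $4L^2n/P$ in all.
\end{proof}

\subsection{Encoding a chain}

\begin{proof}[Proof of Proposition~\ref{count}]
We describe the steps one after another to a decoder who knows $\pi$. Both parties maintain a collection of open \emph{windows}, initially empty. A window is a strip of $2W$ points of the current set. It has a \emph{weight} $g>D$ and a \emph{center}, which is a previously deleted point lying between its two halves. We keep the following properties.
\begin{enumerate}
\item[(i)] Open windows are pairwise disjoint, and their descent words have no period at most $P$.
\item[(ii)] If two open windows in the same order have weights at least $g$, then their centers are at least $g$ places apart in $\pi$.
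\end{enumerate}
By~(ii), there are $O(n/g)$ open windows of weight at least $g$. In particular, the sum $\Phi=\sum\log(g/D)$ over the open windows satisfies $0\le\Phi=O(\sqrt n)$.

By the \emph{standard price} we mean $\frac12\log n+O(\log L)$ bits. We claim that each step can be encoded at the standard price per deleted point, plus the change in $\Phi$, plus $L$ bits per exceptional point. The length of each list is sent in unary, which adds $O(d)$ bits in total.

If $d\ge\sqrt n$, name $A$ using $\log\binom nd\le d\log(e\sqrt n)$ bits and close all windows. The drop in $\Phi$ is $O(d)$, so the claim holds. For a small step we name the points of $A$ in four stages. Let $N(p)$ be the set of points within $W$ places of $p$ in at least one order.

\emph{Stage 1.} For each open window meeting $A$, name one point of $A$ in it and close the window. These points are distinct by~(i). If the weight is $g$, we give $\lfloor\log g\rfloor$, then the window among those with this value, and then the point. This takes $\log(n/g)+O(\log L)$ bits, which is at most the standard price minus $\log(g/D)$.

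\emph{Stage 2.} Join $a,a'\in A$ when $N(a)$ meets $N(a')$. In each component with at least two points, name one point using $L$ bits, unless one is named already. Name the others along the edges, using $O(\log L)$ bits each. This is within the standard price per newly named point.

\emph{Stage 3.} Name the remaining points $a$ such that $N(a)$ meets an open window, or such that $a$ is leftmost in a run with more than $\sqrt n$ points. There are only $\sqrt n\,L^{O(1)}$ candidates. Next list the crowded tiles, using $O(d)$ bits, and name the remaining points of $A$ in them at the standard price. Finally, name the remaining exceptional points using $L$ bits each.

\emph{Stage 4.} A point of $A$ that is still unnamed is the only point of $A$ in its run, by normality and Stage~2. It is therefore leftmost in that run, and Stage~3 shows that Lemma~\ref{active}(b) applies to it. Call a maximal sequence of consecutive active zones in one order a \emph{territory}. It suffices to visit every territory and name the unnamed points of $A$ in those of its zones that do not have period $1$.

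To visit a territory from a named point in it, send the numbers of its zones on either side of that point. Then go through the zones. In a nonperiodic zone, each point takes $\log D+O(1)$ bits, which is the standard price. A zone of period greater than $P$ has no unnamed points of $A$, by Stage~3.

In a zone of period $u$ with $2\le u\le P$, treat the unnamed points $c\in A$ in increasing order. There are two reference points. One is the last point of the zone. The other is the latest center created in this zone during this step, or the first point of the zone if there is no such center. Let $g$ be the distance from $c$ to the nearer reference point. Then $c$ can be named using $\log(g+1)+O(\log L)$ bits. If $g\le D$, this is the standard price. If $g>D$, open a window of weight $g$ and center $c$, consisting of the $W$ points on each side of $c$. The increase in $\Phi$ covers the excess over the standard price.

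We check that (i) and~(ii) survive. By Stages 2 and~3, the new window misses $A$ and all other open windows. After the step it is a strip with no period at most $P$, by Lemma~\ref{defect} with $j=1$. An open window from an earlier step cannot meet the zone, since it would then have period $u$. So all other centers in this order lie outside the range of the zone, except for those created in it during this step. The choice of $g$ now gives~(ii).

It remains to arrange the visits. Go through the list of named points, appending new points as they are named. For each point and each order, send one bit saying whether the point lies in an unvisited territory, and visit that territory if so. If the list runs out while some territory is unvisited, then that territory has no named point. It contains a bent stretch, so Lemma~\ref{stretch}(c) lets us name two points of $A$ in it using $L+O(1)$ bits. We then continue through the list. By Lemma~\ref{active}(a), the bookkeeping for all visits takes $O(d)$ bits. This proves the claim.

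Now add over all steps. The changes in $\Phi$ sum to $O(\sqrt n)$, and the exceptional points cost $O(n)$ bits by Lemma~\ref{rare}. So every normal chain has its own code of length at most $\frac n2\log n+O(n\log L)$, as required.
\end{proof}

\section{Applications}\label{app}

\subsection{Formulas that sum over embeddings}

For separable permutations, $\mu$ is a sum of terms $0$ and $\pm1$ indexed by the copies of the bottom element in the top one~\cite{bjjs}. Below almost every permutation, any formula indexed in this way needs exponentially large terms.

\begin{cor}
For almost every $\pi\in\fS_n$, there are $\sigma\le\tau\le\pi$ such that $|\mu(\sigma,\tau)|$ exceeds the number of copies of $\sigma$ in $\pi$ by a factor of $2^{n-o(n)}$.
\end{cor}

\begin{proof}
By (T1), any copy of $\sigma$ arises from a fixed one by exchanging at most $n^{0.7}$ points. So there are at most $(n+1)^{2n^{0.7}}$ copies, and Theorem~\ref{main} applies.
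\end{proof}

\subsection{Intervals with a given top element}

The constant $2$ is also a threshold when the top of the interval is the random permutation itself. Let $p_n(c)$ be the proportion of $\tau\in\fS_n$ such that $|\mu(\sigma,\tau)|\ge c^n$ for some $\sigma$.

\begin{cor}
If $c>2$, then $p_n(c)\to0$. If $1<c<2$, then $\limsup p_n(c)^{1/n}=1$.
\end{cor}

\begin{proof}
The first statement is part of Theorem~\ref{main}. Suppose that $1<c<2$ and that $p_m(c)\le2^{-\delta m}$ for some $\delta>0$ and all large $m$. Choose $0<\ep<1/2$ with $H(\ep)<\delta(1-\ep)$. By the union bound, almost every $\pi\in\fS_n$ contains no pattern counted by $p_m(c)$ with $m\ge(1-\ep)n$. Applying~\eqref{upper} to the shorter patterns, we get $|\mu(\sigma,\tau)|\le\max(c^n,2^{(1-\ep)n+o(n)})$ for all $\sigma\le\tau\le\pi$. This contradicts Theorem~\ref{main}.
\end{proof}

\section{Closing Remarks}

Both upper bounds apply to $\mu(1,\pi)$, but our lower bound does not, because its proof chooses both ends of the interval. In particular, we have not determined the limiting proportion of permutations with $\mu(1,\pi)=0$, the problem studied in~\cite{zeros}.

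We also do not claim that the exponent $1/2$ in Theorem~\ref{all} is optimal. It is optimal in Proposition~\ref{count}. For the permutation $\lambda_m$ of Example~\ref{layered}, deleting layers one at a time in any order, until one is left, gives a normal chain. So $\ch(\lambda_m)\ge m!$, where $m=n/2$. The formula of~\cite{ms} shows that almost all of this count cancels. To lower the exponent, one would need a version of that cancellation for arbitrary periodic strips.

\end{document}
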